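\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}

\def\UX{{\mathbb U}}
\def\QX{{\mathbb Q}}
\def\NX{{\mathbb N}}
\def\ZX{{\mathbb Z}}
\def\Ga{{\mathbb G}_a}
\def\calD{{\cal D}}
\def\calA{{\cal A}}
\def\frakp{{\mathfrak p}}
\def\dd{\delta}
\def\der{\partial}
\def\ham{{\sf H}}
\DeclareMathOperator{\RU}{RU}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{Lascar Rank and Morley Rank Differ for\\ Differential Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, over a field with thirteen derivations, there is an almost simple differential algebraic group of Lascar rank $\omega^{11}$ and Morley rank $\omega^{12}$. It is defined by one linear equation. We also show that, with $m$ derivations and $0<\tau<m$, the Lascar ranks of the almost simple subgroups of the additive group of differential type $\tau$ are exactly the limit ordinals from $\omega$ to $\omega^\tau$. For this we prove an independence theorem for the solutions of linear partial differential equations with a generic potential.
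\end{abstract}

\section{Introduction}
Let $G$ be a differential algebraic group over a differentially closed field of characteristic zero with $m$ commuting derivations. Differential algebra measures the size of $G$ by its {\it gauge} $(\tau,d)$, consisting of the differential type and the typical differential dimension. Informally, a general element of $G$ depends on $d$ arbitrary functions of $\tau$ variables. Model theory measures $G$ by two ordinals, the Lascar rank $\RU(G)$ and the Morley rank $\RM(G)$. For ordinary differential fields these measures fit together (see \cite{PP}):
\begin{quotation}\noindent
If $m=1$, then $\RU(G)=\RM(G)$. This ordinal is finite if $\tau=0$ and has leading term $\omega\cdot d$ if $\tau=1$.
\end{quotation}
For a time a similar picture was thought to hold for all $m$. McGrail \cite{McG} stated the bounds $\omega^\tau\cdot d\leq\RU\leq\RM<\omega^\tau\cdot(d+1)$, and Pillay and Pong \cite{PP} stated that $\RU(G)=\RM(G)$ for any number of derivations. S\"uer \cite{Su} then observed that the lower bound fails for the group defined by the heat equation
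\[\dd_tu=\dd_x^2u,\]
which has gauge $(1,2)$ and Lascar rank $\omega$. Pillay and Pong published a corrigendum \cite{PPc}. To our knowledge, it has since been unknown whether the two ranks agree on partial differential algebraic groups.

The relation between Lascar rank and gauge was also left open. Cassidy and Singer \cite{CS} proved a Jordan-H\"older Theorem based on the gauge. Its factors are the {\it almost simple} groups: the infinite groups whose proper normal subgroups all have smaller type. They singled out this relation as the point that must be understood in order to compare their theorem with Baudisch's theorem on superstable groups \cite{Ba}, and the same difficulty appears in Freitag's work \cite{Fr1,Fr2}. Minchenko \cite{Mi} showed that non-commutative almost simple linear groups have finite center, and so they come from algebraic groups. No such description is known for the almost simple subgroups of the additive group $\Ga$.

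We shall answer both questions using subgroups of $\Ga$. Our main result, Theorem~\ref{mainthm}, is that the equality of the two ranks fails:
\begin{quotation}\noindent
If $m\geq13$, there is an almost simple subgroup $G$ of $\Ga$ with $\RU(G)=\omega^{11}$ and $\RM(G)=\omega^{12}$.
\end{quotation}
We have not tried to make $m$ as small as possible, and we do not settle the cases $2\leq m\leq 12$. Our second result, Theorem~\ref{rangethm}, gives the exact relation between type and Lascar rank:
\begin{quotation}\noindent
If $0<\tau<m$, the Lascar ranks of the almost simple subgroups of $\Ga$ of type $\tau$ are precisely the limit ordinals $\alpha$ with $\omega\leq\alpha\leq\omega^\tau$.
\end{quotation}
It rests on an independence theorem, Theorem~\ref{indthm}. A special case says that if $m\geq3$ and $a$ is differentially transcendental, then any solutions of
\[(\dd_1^2+\cdots+\dd_m^2)u=au\]
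that are linearly independent over the constants satisfy no differential relations over $\QX\langle a\rangle$ other than the consequences of the equation.

Outside of groups, the two ranks were already known to differ. Hrushovski and Scanlon \cite{HS} gave an example with $m=1$, and we borrow their idea of using a family that degenerates at countably many parameters. Kowalski \cite{Ko} recently showed that the generic type of the inviscid Burgers equation has Lascar rank $1$ and Morley rank $\omega$. He also announces joint work with Freitag and Le\'on S\'anchez giving strongly minimal sets of positive type. His type is geometrically trivial and does not yield a group.

Our methods have several sources. The reduction of questions about forking to linear equations goes back to Kolchin's differential tangent spaces and to Moosa, Pillay and Scanlon \cite{MPS}. Differentiation with respect to a generic coefficient was used by DeVilbiss and Freitag \cite{DF} for nonlinear ordinary equations. Large modules with few submodules were constructed over Weyl algebras by Stafford \cite{St} and by Bernstein and Lunts \cite{BL}, and we follow the latter in studying the subvarieties invariant under a Hamiltonian vector field. Their results do not apply directly, because we must allow submodules with coefficients in a differentially closed field.

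The paper is organized in the following way. We finish this section by collecting the facts we need. In Section~\ref{sec2} we compare Lascar rank with type, and in Section~\ref{sec3} we compare it with Morley rank. The only part of Section~\ref{sec2} used in Section~\ref{sec3} is Lemma~\ref{ranklem}. A calculation concerning a plane vector field is deferred to the Appendix.

\subsection{Algebraic and Model-Theoretic Preliminaries}
We use the terminology of \cite{Kol,CS}. Let $\UX$ be a sufficiently saturated differentially closed field with set of derivations $\Delta$, $|\Delta|=m$, and constants $C$. Fields of definition are small subfields of $\UX$. A {\it subgroup} is always Kolchin closed, or equivalently definable.

\noindent{\bf Operators and symbols.} The ring $\UX[\Delta]$ of linear differential operators is a Noetherian domain, filtered by order. Its graded ring is a polynomial ring $\UX[\xi]$, where $\xi_j$ is the symbol of $\dd_j$. Order and symbol extend to the skew field of fractions, where symbols are homogeneous rational functions. If $P,P'$ have symbols $f,g$, then $[P,P']$ has order at most $\ord P+\ord P'-1$, and its part of that order is
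\[\{f,g\}=\sum_j\Big(\frac{\der f}{\der\xi_j}\,\dd_jg-\dd_jf\,\frac{\der g}{\der\xi_j}\Big).\]
Here $\dd_j$ acts on coefficients. We shall use the fact that if an ideal in a Noetherian $\QX$-algebra is stable under a derivation, then so are its minimal primes.

A finitely generated module $M$ has good filtrations. Any two differ by at most a bounded shift, and they induce good filtrations on submodules. The support of $\gr M$ is a cone $\Ch(M)$, the {\it characteristic variety}. Neither it nor the multiplicities of its components depend on the filtration. The {\it dimension} of $M$ is $\dim\Ch(M)$. We shall use once the following theorem of Kashiwara and Gabber (see \cite{Bj}, Appendix IV, \S4): {\it if all nonzero submodules of $M$ have dimension $n$, then all irreducible components of $\Ch(M)$ have dimension $n$}. All of this holds equally for $\UX[\Delta']$ with $\Delta'\subset\Delta$.

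The subgroups $G$ of $\Ga$ correspond bijectively to the left ideals $I$ of $\UX[\Delta]$, where $G$ is the zero set of $I$ \cite{Ca}. They are irreducible and are $C$-vector spaces. We put $M_G=\UX[\Delta]/I$, so that subgroups of $G$ correspond to quotients of $M_G$. The Kolchin polynomial of $G$ is the Hilbert polynomial of $M_G$. In particular $\tau(G)=\dim M_G$. If an operator has irreducible symbol $\sigma$, then its kernel is almost simple of type $m-1$, since every proper quotient of $\UX[\xi]/(\sigma)$ has smaller dimension.

\noindent{\bf Differentials.} For $\Delta$-fields $k\subset K$, the space $\Omega_{K/k}$ of K\"ahler differentials is a $K[\Delta]$-module with $\dd(db)=d(\dd b)$ \cite{Jo}. Elements of $K$ are algebraically independent over $k$ if and only if their differentials are linearly independent. Let $\sigma\in K[\xi]$ and $\ham=\{\sigma,\cdot\}$. For any $K[\Delta]$-module $N$ we define an operator on $K[\xi]\otimes_KN$ by
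\[\tilde\ham(g\otimes x)=\ham g\otimes x+\sum_jg\frac{\der\sigma}{\der\xi_j}\otimes\dd_jx.\]
Applying $d$ to the coefficients of a polynomial $f\in K[\xi]$, we have
\begin{equation}\label{vary}
d(\ham f)=\tilde\ham(df)+\sum_j\Big(\dd_jf\,\frac{\der(d\sigma)}{\der\xi_j}-\frac{\der f}{\der\xi_j}\,\dd_j(d\sigma)\Big).
\end{equation}

\noindent{\bf Ranks.} The theory of $\UX$ is $\omega$-stable and eliminates quantifiers, and an extension of a type forks exactly when its Kolchin polynomial drops \cite{McG}. The upper bound of \cite{McG} is not affected by S\"uer's example: if $X$ has gauge $(\tau,d)$, then
\begin{equation}\label{upper}
\RU(X)\leq\RM(X)<\omega^\tau\cdot(d+1).
\end{equation}
The Lascar rank of a group is that of its generic types. For a subgroup $G'\subset G$ we have the Lascar inequalities \cite{BeL}
\begin{equation}\label{lascar}
\RU(G')+\RU(G/G')\leq\RU(G)\leq\RU(G')\oplus\RU(G/G'),
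\end{equation}
where $\oplus$ is the natural sum. Morley rank is preserved by definable finite-to-one surjections, and $\RM(X\times Y)\geq\RM(Y)+\RM(X)$ for nonempty $X,Y$.

If $\Delta'\subset\Delta$ and $f=m-|\Delta'|$, then the field of $\Delta'$-constants is an almost simple group of type $f$ and Lascar rank $\omega^f$. It is differentially closed with respect to the remaining derivations, and $\UX$ induces no further structure on it (cf.\ \cite{McG,Su}). Therefore an example constructed with $f$ derivations exists, with the same type and ranks, for every $m\geq f$.

\section{Lascar Rank and Differential Type}\label{sec2}
\subsection{Lascar Rank and Subgroups}
We begin by showing that the Lascar rank of a subgroup of $\Ga$ can be read off from its lattice of subgroups. It is the ordinal length of $M_G$ in the sense of Gulliksen \cite{Gu}.

\begin{lem}\label{ranklem}
Let $G$ be a subgroup of $\Ga$.
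\begin{enumerate}
\item $\RU(G)=\sup\{\RU(G')+1\ |\ G'\mbox{ is a proper subgroup of }G\}$.
\item If $n\geq1$ and all proper subgroups of $G$ have type less than $n$, then $\RM(G)\leq\omega^n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G$ be defined over $K$ and let $u\in G$. The module $\UX\otimes\Omega_{K\langle u\rangle/K}$ is generated by $du$ and is a quotient of $M_G$. It therefore corresponds to a subgroup $T(u/K)$ of $G$, whose Kolchin polynomial is that of $u$ over $K$.

1. Define $\ell(G)=\sup\{\ell(G')+1\ |\ G'\subsetneq G\}$ by Noetherian induction. If $K\subset K'$ and the type of $u$ over $K'$ forks over $K$, then $T(u/K')\subsetneq T(u/K)$. By induction $\RU(u/K)\leq\ell(T(u/K))$, and so $\RU(G)\leq\ell(G)$. On the other hand, a proper subgroup has infinite index and hence smaller Lascar rank. This gives $\ell(G)\leq\RU(G)$.

2. If $u$ is not generic over $K$, then $T(u/K)\neq G$. So every proper closed subset of $G$ has type less than $n$ and, by (\ref{upper}), Morley rank less than $\omega^n$. Since $G$ is irreducible, one of any two disjoint definable subsets lies in a proper closed subset. Therefore $\RM(G)\leq\omega^n$.
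\end{proof}

\subsection{Linear Equations with a Generic Potential}
Let $\Delta'\subset\Delta$ have at least three elements and let $F$ be the field of $\Delta'$-constants. We call a form in the symbols of $\Delta'$ {\it nondegenerate} if it is irreducible over $\UX$ and its $|\Delta'|$ first partial derivatives are linearly independent over $\UX$.

Let $k$ be a $\Delta$-field and let $L_0,R\in k[\Delta']$ be nonzero operators. Assume that $\ord R<\ord L_0$ and that the symbol $\sigma$ of $L_0$ is nondegenerate. Let $a$ be $\Delta$-transcendental over $k$ and put
\[L=L_0-aR,\qquad G=\ker L,\qquad G_*=G\cap\ker R.\]
Both groups are $F$-vector spaces. The basic case is $R=1$, where $G_*=0$.

\begin{thm}\label{indthm}
If $u_1,\ldots,u_n\in G$ are linearly independent over $F$ modulo $G_*$, then $(u_1,\ldots,u_n)$ is a generic point of $G^n$ over $k\langle a\rangle$.
\end{thm}
\begin{proof}
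First let $n=1$. If $u\in G\setminus G_*$, then $a=L_0u/Ru$, so $u$ is $\Delta$-transcendental over $k$. Any two such elements correspond under a $\Delta$-$k$-isomorphism, and this isomorphism fixes $a$. Since $R\notin\UX[\Delta]L$, a generic point of $G$ is one such element. So all of them are generic.

Now let $u_1,\ldots,u_n\in G\setminus G_*$ and assume that $(u_1,\ldots,u_n)$ is not generic. We must show that the elements $v_i=Ru_i$ are linearly dependent over $F$. Let $K=k\langle u_1,\ldots,u_n\rangle$, $D=K[\Delta]$ and $\Omega=\Omega_{K/k}$. Let $\Phi$ be the fraction field of $K[\xi]/(\sigma)$, with the derivation $\ham=\{\sigma,\cdot\}$.

We first claim that the $v_i$ are linearly dependent over the constants of $\ham$. In $\Omega$ we have $L\,du_i=v_i\,da$. So $\Omega$ has rank one, and there is a $D$-linear map $\phi$ from $\Omega$ to the skew field of fractions of $D$ with
\[\phi(da)=1,\qquad\phi(du_i)=L^{-1}v_i.\]
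Its kernel is the torsion of $\Omega$. Since our point is not generic, the surjection $(D/DL)^n\rightarrow\Omega/D\,da$ is not injective. Hence $\sum A_iL^{-1}v_i\in D$ for some $A_i\in D$ not all in $DL$. Reducing modulo $DL$, we may assume that no nonzero $A_i$ has symbol divisible by $\sigma$. The identity $AL^{-1}[L,P]=AP-AL^{-1}PL$ gives, by induction,
\[\sum_iA_iL^{-1}({\rm ad}\,L)^j(v_i)\in D\qquad\mbox{for all }j\geq0.\]
Let $r$ be the largest order of the $A_i$ and let $\alpha_i\in K[\xi]$ be the part of $A_i$ of order $r$. Then $\sigma^{-1}\sum\alpha_i\ham^jv_i$ is either zero or the symbol of the displayed operator. In both cases it is a polynomial. So $\sum\alpha_i\ham^jv_i=0$ in $\Phi$ for all $j$, while the $\alpha_i$ are not all zero in $\Phi$. The Wronskian of the $v_i$ therefore vanishes, which proves the claim.

If $n=2$, the claim says that $\sigma$ divides $\sum_j(\der\sigma/\der\xi_j)\,\dd_j(v_2/v_1)$. By degree this polynomial is zero, and nondegeneracy gives $v_2/v_1\in F$. So the theorem holds for $n\leq 2$.

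Let $k_1$ be the field of elements of $K$ that are $\Delta$-algebraic over $k$. We next claim that the $v_i$ are linearly dependent over $k_1$. Choose $0\neq P\in D$ with $\phi(\Omega)P\subset D$ and put $\psi(b)=\phi(db)P$. This is a derivation $K\rightarrow D$ with kernel $k_1$. Since $\sigma\in k[\xi]$, it extends to a derivation $\Phi\rightarrow\Phi\otimes_KD$ that kills the $\xi_j$, and (\ref{vary}) gives $\psi\ham=\tilde\ham\psi$. The operator $\tilde\ham$ is injective on $\Phi\otimes_KD$, because it multiplies the leading form of an element by the nonzero linear form with coefficients $\der\sigma/\der\xi_j$. So $\psi$ kills the constants of $\ham$. The coordinates of $\psi$ in the monomial basis of $D$ are derivations of $\Phi$ that preserve $K$. By the usual shortest relation argument, $K$ is linearly disjoint over $k_1$ from their common constants. This proves the second claim.

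Note that $a$ is $\Delta$-transcendental over $k_1$, so the cases $n\leq2$ hold with $k_1$ in place of $k$. Let $D_1=k_1\langle a\rangle[\Delta]$. By the case $n=1$, we have $D_1u_i\simeq D_1/D_1L$. Moreover, a left ideal strictly containing $D_1L$ has all of its zeros in $G_*$ and so contains $R$. Thus $D_1v_i$ is the smallest nonzero submodule of $D_1u_i$, and it is simple. By the second claim, the sum of the $D_1v_i$ in $\UX$ is not direct. Hence for some $l$ we have
\[v_l=\sum_{i<l}Q_iv_i,\qquad Q_i\in D_1,\]
where the sum $\sum_{i<l}D_1v_i$ is direct. Every element of $D_1$ that kills $v_l$ then kills each $Q_iv_i$. Since the group $R(G)$ is defined by such elements, $Q_iv_i=Ru_i'$ for some $u_i'\in G$. This relation shows that $(u_i,u_i')$ is not generic in $G^2$ over $k_1\langle a\rangle$. The case $n=2$ gives $Q_iv_i\in Fv_i$, and so $v_l\in\sum_{i<l}Fv_i$.
\end{proof}

\begin{cor}\label{purecor}
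Every proper subgroup of $R(G)\simeq G/G_*$ lies in a finite dimensional $F$-subspace. If $f=m-|\Delta'|$, then $\RU(G/G_*)=\omega^{f+1}$.
\end{cor}
\begin{proof}
Suppose that a subgroup $G'$ of $G$ contains an infinite sequence that is linearly independent over $F$ modulo $G_*$. By the theorem, this is an independent sequence of generic points of $G$. By superstability, one of its terms is independent over $k\langle a\rangle$ from the parameters of $G'$. So $G'=G$, which proves the first statement. Since $G$ is almost simple, $R(G)$ has type $m-1>f$ and so has infinite dimension over $F$. An $F$-subspace of dimension $n$ has Lascar rank $\omega^f\cdot n$. The second statement now follows from Lemma~\ref{ranklem}.
\end{proof}

\begin{ex}
Let $m\geq3$, let $d\geq2$ and let $a$ be $\Delta$-transcendental over $\QX$. The group $G$ defined by
\[(\dd_1^d+\cdots+\dd_m^d)u=au\]
has gauge $(m-1,d)$. Its only proper subgroups are its finite dimensional $C$-subspaces, and $\RU(G)=\RM(G)=\omega$. Note that the analogue of Theorem~\ref{indthm} fails for the ordinary equation $\dd^2u=au$, since the Wronskian of two solutions is constant.
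\end{ex}

\subsection{The Lascar Ranks of Almost Simple Groups}
\begin{thm}\label{rangethm}
Let $0<\tau<m$. An ordinal $\alpha$ is the Lascar rank of an almost simple subgroup of $\Ga$ of type $\tau$ if and only if $\alpha$ is a limit ordinal and $\omega\leq\alpha\leq\omega^\tau$.
\end{thm}
\begin{proof}
Let $G$ be such a group. Lemma~\ref{ranklem} gives $\RU(G)\leq\omega^\tau$. If $G'$ is a proper subgroup and $u\in G\setminus G'$, then $G'+Cu$ is a larger subgroup. It has type less than $\tau$ and so is proper. By Lemma~\ref{ranklem}, $\RU(G)$ is a nonzero limit ordinal.

For the converse we may assume that $m=\tau+1$. If $\alpha=\omega^\tau$, we take $\ker\dd_1$. Otherwise write
\[\alpha=\omega^{e_1}+\cdots+\omega^{e_N}+\omega^{f+1},\qquad\tau>e_1\geq\ldots\geq e_N\geq f+1,\]
where $N\geq0$ and $0\leq f\leq\tau-2$. Choose $\Delta'\subset\Delta$ with $s=m-f\geq3$ elements. In the $s$-dimensional space of symbols, choose linear subspaces $W_1,\ldots,W_N$ defined over $\QX$, with $\dim W_i=e_i-f$ and none containing another. This is possible because $1\leq e_i-f\leq s-2$.

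Let $I_i\subset\QX[\Delta']$ be the ideal of $W_i$. Its zero set $F_i\subset\UX$ is a field of constants of type $e_i$. The zero set of $I=\bigcap I_i$ is $F_1+\cdots+F_N$; if $N=0$, we take $I=(1)$. The successive quotients of the groups $F_1+\cdots+F_i$ are nontrivial quotients of the $F_i$. By (\ref{upper}) and (\ref{lascar}) they have Lascar ranks $\omega^{e_i}$, and
\[\RU(F_1+\cdots+F_N)=\omega^{e_1}+\cdots+\omega^{e_N}.\]

Let $R_1,\ldots,R_l$ be nonzero forms generating $I$ and let $h\geq s+\max\deg R_i$. The forms of degree $h$ in $I$ have no common factor and include all multiples of $R_1$ of this degree. Since $s\geq 3$, Bertini's Theorem shows that a general one is absolutely irreducible. Its partial derivatives are linearly independent, since this open condition holds for any nonzero multiple of $R_1\xi_1\cdots\xi_s$. So $I$ contains a nondegenerate form $P$ of degree $h$.

Let $b_1,\ldots,b_l,a$ be $\Delta$-algebraically independent over $\QX$. We apply the previous subsection to
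\[k=\QX\langle b_1,\ldots,b_l\rangle,\qquad L_0=P-\sum b_iR_i,\qquad R=R_1.\]
The resulting group $G$ is almost simple of type $\tau$. If $u\in G_*$, then $R_1u=0$, so $u$ is $\Delta$-algebraic over $\QX$ and the $b_i$ are algebraically independent over $\QX\langle u\rangle$. The equation $L_0u=0$ then forces $R_iu=0$ for all $i$. Therefore $G_*=F_1+\cdots+F_N$. Corollary~\ref{purecor} and (\ref{lascar}) give $\RU(G)=\alpha$.
\end{proof}

\begin{remarks}
1. The remaining types are trivial to treat. An almost simple subgroup of $\Ga$ of type $0$ is isomorphic to $\Ga(C)$, and the only subgroup of type $m$ is $\Ga$.

2. A single factor in the series of \cite{CS} can be cut into arbitrarily many factors in a series based on Lascar rank, such as that of \cite{Fr2}. For example, there are almost simple groups of type $2$ and rank $\omega\cdot n$ for every $n\geq 1$. There is also an almost simple group of type $3$ and rank $\omega^2+\omega$. So strong connectedness in the sense of \cite{CS} does not imply that the Lascar rank is a monomial, as the connectedness condition of Berline and Lascar \cite{BeL} does.
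\end{remarks}

\section{Lascar Rank and Morley Rank}\label{sec3}
\subsection{A Group Whose Two Ranks Differ}
In this section $m=13$ and $\Delta=\{\dd_0,\dd_1,\dd_2,\der_1,\ldots,\der_{10}\}$. The index $\alpha$ runs from $1$ to $10$. For $i=1,2$, choose $y_i\in\UX$ such that $\dd_iy_i=1$ and all other derivations kill $y_i$. Choose $a_1,\ldots,a_{10}\in\UX$, killed by $\dd_0,\dd_1,\dd_2$, such that these elements and all of their derivatives with respect to the $\der_\alpha$ are algebraically independent over $\QX(y_1,y_2)$.

We write $\eta_1,\eta_2$ for the symbols of $\dd_1,\dd_2$ and $\zeta_\alpha$ for the symbol of $\der_\alpha$. Put
\[X(y,\eta)=(y_2+y_1^2+y_1y_2)\eta_1+2y_1y_2\eta_2\]
and define ten cubic forms in $\eta$ by
\begin{gather*}
r_1=\eta_1^3,\qquad r_2=\eta_2^3,\qquad r_3=\eta_1\eta_2^2,\\
r_{3+i}=y_1r_i,\qquad r_{6+i}=y_2r_i\quad(i=1,2,3),\qquad r_{10}=X(y,\eta)\eta_2^2.
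\end{gather*}
Let $R_\alpha$ be the operator obtained from $r_\alpha$ by writing the coefficients on the left and replacing $\eta_i$ by $\dd_i$. Each $R_\alpha$ lowers the degree of a polynomial in $y$. We define
\[B=y_1\dd_1+y_2\dd_2+\sum_\alpha a_\alpha R_\alpha\der_\alpha,\qquad G=\{u\in\Ga\ |\ \dd_0u=Bu\}.\]

\begin{thm}\label{mainthm}
The group $G$ is almost simple of type $12$, and
\[\RU(G)=\omega^{11},\qquad\RM(G)=\omega^{12}.\]
Consequently, such a group exists for every $m\geq13$.
\end{thm}

Since $\dd_0$ commutes with $B$, it is an endomorphism of $G$. For $\lambda\in C$ let
\[G_\lambda=\{u\in G\ |\ \dd_0u=\lambda u\}.\]
We shall see that the ranks of these eigenspaces are less than $\omega^{11}$ but approach $\omega^{11}$ as $\lambda$ runs through $\NX$. Their union is definable, so Morley rank counts it as a set of rank at least $\omega^{11}$. By Lemma~\ref{ranklem}, Lascar rank only takes account of subgroups. The work lies in showing that $G$ has no unexpected subgroups, and this is done in the next two propositions.

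\begin{prop}\label{prop11}
For every proper subgroup $G'$ of $G$ there is a nonzero polynomial $\varphi\in C[T]$ such that $\varphi(\dd_0)(G')$ has type at most $10$.
\end{prop}

\begin{prop}\label{prop10}
For every $\lambda\in C$ there is an integer $c_\lambda\geq0$ such that every proper subgroup of $G_\lambda$ either has type less than $10$, or has type $10$ and typical differential dimension at most $c_\lambda$.
\end{prop}

We fix some notation for the proofs. Let $\calD=\UX[\dd_1,\dd_2,\der_1,\ldots,\der_{10}]$ and let $\calD_j$ consist of its elements of order at most $j$. As a $\calD$-module, $M_G$ is free of rank one. We denote by $e$ the class of $1$ in $M_G$ or in any of its quotients. Characteristic varieties will be taken over $\calD$, so they lie in the $12$-dimensional space with coordinates $\xi=(\eta,\zeta)$. An operator of order $j$ in $\UX[\Delta]$ sends $e$ into $\calD_{4j}e$. Hence the type of a subgroup of $G$ is the dimension of its module over $\calD$. For subgroups of $G_\lambda$, the Hilbert polynomials over the two rings are equal.

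\begin{proof}[Proof of Theorem~\ref{mainthm}]
The module $\calD$ has dimension $12$ and its proper quotients have smaller dimension. So $G$ is almost simple of type $12$, and $\RM(G)\leq\omega^{12}$ by Lemma~\ref{ranklem}.

Proposition~\ref{prop10}, Lemma~\ref{ranklem} and (\ref{upper}) give $\RU(G_\lambda)\leq\omega^{10}\cdot(c_\lambda+1)$. Let $G'$ be a proper subgroup of $G$ and take $\varphi$ as in Proposition~\ref{prop11}. Factoring $\varphi$, we see that the kernel of $\varphi(\dd_0)$ in $G'$ has a finite series whose quotients embed in groups $G_\lambda$. So both the kernel and the image have Lascar rank less than $\omega^{11}$. By (\ref{lascar}) so does $G'$. Lemma~\ref{ranklem} now gives $\RU(G)\leq\omega^{11}$.

We turn to the lower bounds. Let $F'$ be the field of constants of $\dd_0,\dd_1,\dd_2$, which has Lascar rank $\omega^{10}$. The operator $B$ preserves $F'[y_1,y_2]$. It sends a form $w$ of degree $j$ to $jw$ plus terms of lower degree. For $n\in\NX$, the operator $B-n$ is therefore bijective on the polynomials of degree less than $n$. Hence every form of degree $n$ extends uniquely, by adding terms of lower degree, to a solution of $Bw=nw$. Multiply these solutions by a fixed $v\neq0$ that satisfies $\dd_0v=nv$ and is killed by the other derivations. We obtain a definable embedding of $(F')^{n+1}$ in $G_n$. Thus
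\[\RM(G_n)\geq\RU(G_n)\geq\omega^{10}\cdot(n+1),\]
and it follows that $\RU(G)=\omega^{11}$.

For $k\geq0$ and a finite set $\Lambda\subset C$, let $Y_{k,\Lambda}$ be the definable set of tuples $(u_1,\ldots,u_k)$ such that $0\neq u_i\in G_{\lambda_i}$ for distinct $\lambda_i\in C\setminus\Lambda$. We claim that $\RM(Y_{k,\Lambda})\geq\omega^{11}\cdot k$. This is clear for $k=0$. For each $n\in\NX\setminus\Lambda$, the set $Y_{k+1,\Lambda}$ contains $(G_n\setminus\{0\})\times Y_{k,\Lambda\cup\{n\}}$. By induction, this product has Morley rank at least $\omega^{11}\cdot k+\omega^{10}\cdot(n+1)$. Letting $n$ grow proves the claim. The sum map $Y_{k,\emptyset}\rightarrow G$ is finite-to-one, because a decomposition into eigenvectors is unique up to order. So $\RM(G)\geq\omega^{11}\cdot k$ for all $k$, and $\RM(G)=\omega^{12}$.
\end{proof}

\subsection{Invariant Cones}
The symbol of $B$ is
\[\sigma=\sum_\alpha a_\alpha r_\alpha\zeta_\alpha.\]
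It is irreducible, since it is linear in $\zeta$ with coprime coefficients. Let $V=\{\sigma=0\}$ and $W=\{\eta=0\}\subset V$. These cones have dimensions $11$ and $10$. The derivation $\ham=\{\sigma,\cdot\}$ raises degrees by $3$. We call an irreducible cone {\it invariant} if its ideal is stable under $\ham$.

Let $\{\ ,\ \}_y$ denote the part of the bracket involving only $\dd_1,\dd_2$ and $\eta_1,\eta_2$. For $g$ algebraic over $\UX(\eta)$ we have
\begin{eqnarray}
\ham g&=&\sum_\alpha a_\alpha\{r_\alpha,g\}_y\,\zeta_\alpha+\sum_\alpha a_\alpha r_\alpha\der_\alpha g,\label{Hg}\\
r_i\,\frac{\der g}{\der\eta_j}&=&y_j\{r_i,g\}_y-\{y_jr_i,g\}_y\qquad(i,j=1,2).\label{ratio}
\end{eqnarray}

\begin{lem}\label{conelem}
The only invariant cone of dimension $11$ is $V$. Any invariant cone of dimension $10$ contained in $V$ equals $W$.
\end{lem}
\begin{proof}
Let $Z\neq W$ be an invariant cone of one of these two kinds, with ideal $\frakp$ and coordinate ring $O=\UX[\xi]/\frakp$. We must show that $Z=V$.

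We first show that $Z$ dominates the $\eta$-plane. If not, $\frakp$ contains a nonzero linear form $g(\eta)$. Let $\eta^0\neq0$ be a zero of $g$. By dimension, $Z$ contains all points $(\eta^0,\zeta)$ with $\sigma(\eta^0,\zeta)=0$. Since $\ham g$ vanishes at these points, (\ref{Hg}) shows that $\{r_\alpha,g\}_y=\kappa r_\alpha$ at $\eta^0$, with $\kappa$ independent of $\alpha$. One of $r_1,r_2$ is nonzero at $\eta^0$, so (\ref{ratio}) gives $g=0$. This is a contradiction.

In particular, no $r_\alpha$ vanishes on $Z$. Since $\dim Z>2$, there is an index $\beta$ such that $\rho=r_\beta\zeta_\beta$ is nonzero in $O$. We shall differentiate the condition of invariance with respect to $a_\beta$. Let $k$ be the $\Delta$-field generated by $y_1,y_2$ and the $a_\alpha$ with $\alpha\neq\beta$, and let $\Omega=\Omega_{\UX/k}$. Then $d\sigma=\rho\otimes da_\beta$, and $\calD\,da_\beta\simeq\calD/(\calD\dd_1+\calD\dd_2)$.

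For $f\in\frakp$, let $\nu(f)$ be the image of $df$ in $O\otimes_\UX\Omega$. The map $\nu$ is $\UX[\xi]$-linear and $\frakp$ is finitely generated. So the smallest subspace $\Omega_0\subset\Omega$ with $da_\beta\in\Omega_0$ and $\nu(\frakp)\subset O\otimes\Omega_0$ is finite dimensional. Give $N=\calD\Omega_0$ the filtration $\calD_j\Omega_0$. To avoid confusion with $\xi$, denote by $p_j$ the symbols acting on $\gr N$. Since $\frakp$ is stable under $\ham$, the operator $\tilde\ham$ acts on $O\otimes\Omega$, and $\nu(\ham f)\in O\otimes\Omega_0$. Reducing (\ref{vary}) modulo $\frakp$ and then modulo $O\otimes\Omega_0$, we get
\[\Big(\sum_j\frac{\der\sigma}{\der\xi_j}p_j\Big)\nu(f)=\rho\Big(\sum_j\frac{\der f}{\der\xi_j}p_j\Big)da_\beta\qquad\mbox{in }O\otimes\gr N.\]

The support of $\gr N$ contains $\Ch(\calD\,da_\beta)$, which is the linear space where the symbols of $\dd_1,\dd_2$ vanish. Let $p=(p_\alpha)$ be the remaining ten symbols. By Nakayama's Lemma there is a nonzero module homomorphism $\chi:\gr N\rightarrow\UX(p)$, where the symbols of $\dd_1,\dd_2$ act as zero on $\UX(p)$. After scaling, $\chi$ takes values in $\UX[p]$. With $q=\chi(da_\beta)$ and $\ell=\sum a_\alpha r_\alpha p_\alpha$, we obtain
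\begin{equation}\label{divide}
\ell\cdot\chi(\nu(f))=q\,\rho\sum_\alpha\frac{\der f}{\der\zeta_\alpha}p_\alpha\qquad\mbox{in }O[p],\mbox{ for all }f\in\frakp.
\end{equation}
If $q=0$, then $\chi(\nu(f))=0$ for all $f$. The minimality of $\Omega_0$ would give $\chi(\Omega_0)=0$ and so $\chi=0$. Hence $q\neq0$.

Let $\UX(Z)$ be the fraction field of $O$. Since $r_1/r_2$ is not constant on $Z$, the linear form $\ell$ is not proportional to a form with coefficients in $\UX$. As $\UX$ is algebraically closed, $\ell$ does not divide $q$ in $\UX(Z)[p]$. By (\ref{divide}), the vector $\der f/\der\zeta$ is therefore proportional on $Z$ to $\der\sigma/\der\zeta$ for every $f\in\frakp$.

These vectors span the conormal space of the generic fiber of $Z$ over the $\eta$-plane. So this fiber has codimension one, and the image $g$ of $\sigma$ in $\UX(Z)$ is algebraic over $\UX(\eta)$. It follows that $\zeta$ is a generic point over $\UX(\eta,g)$ of the hyperplane $\sum a_\alpha r_\alpha\zeta_\alpha=g$. Since $\ham g=0$, equation (\ref{Hg}) again gives $\{r_\alpha,g\}_y=\kappa r_\alpha$ for all $\alpha$. By (\ref{ratio}), $\der g/\der\eta_1=\der g/\der\eta_2=0$. But $g$ is homogeneous of degree $4$. So $g=0$ and $Z=V$.
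\end{proof}

Let $\Phi$ be the function field of $V$, with the derivation $\ham$. Let $F_0\subset\UX$ be the field of constants of $\Delta\setminus\{\dd_0\}$.

\begin{cor}\label{nilcor}
In a differential module of dimension $n$ over $\Phi$, the vectors killed by a power of the derivation form an $F_0$-vector space of dimension at most $n$.
\end{cor}
\begin{proof}
We first show that the constants of $\Phi$ are $F_0$ and that $\ham g=1$ has no solution in $\Phi$. Expanding in Laurent series in $\eta_1$ over the elements of degree zero, we need only consider homogeneous $g$. The variety $V\setminus W$ is a vector bundle over the punctured $\eta$-plane. If $\ham g\in\{0,1\}$, the closure of any polar component of $g$ on $V\setminus W$ is an invariant cone. By Lemma~\ref{conelem}, $g$ is regular on $V\setminus W$. The zero section $\{\zeta=0\}$ is invariant, and $g$ restricts on it to a polynomial in $\eta$. Since $\ham$ raises degrees, $\ham g\neq1$.

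If $\ham g=0$ and $g\neq0$, then $1/g$ is also regular, so $g\in\UX$. The polynomial $\ham g$ has degree $3$ and is divisible by $\sigma$, so it is zero. By (\ref{Hg}), the coefficients of $\zeta_1$ and $\zeta_2$ give $\dd_1g=\dd_2g=0$. The $r_\alpha$ are linearly independent over the constants of $\dd_1,\dd_2$, so the last sum in (\ref{Hg}) gives $\der_\alpha g=0$ for all $\alpha$. Thus $g\in F_0$.

It follows that adjoining a transcendental $t$ with $\ham t=1$ creates no new constants. If $\nabla$ is the derivation of the module, then $x\mapsto\sum(-t)^j\nabla^jx/j!$ embeds the space in question in the horizontal vectors over $\Phi(t)$. These have dimension at most $n$ over $F_0$.
\end{proof}

\subsection{Subgroups of Differential Type 11}
\begin{proof}[Proof of Proposition~\ref{prop11}]
Let $N$ be the largest $\calD$-submodule of $M_{G'}$ of dimension at most $10$. The space $N+\dd_0N$ is a $\calD$-module and $(N+\dd_0N)/N$ is a quotient of $N$, so $N$ is stable under $\dd_0$. Put $S=M_{G'}/N$. It is enough to find $\varphi\neq0$ with $\varphi(\dd_0)e=0$ in $S$. We may assume that $S\neq0$. All nonzero $\calD$-submodules of $S$ then have dimension $11$.

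Let $\nabla=B-\dd_0$, so that $\nabla e=0$ and $\nabla(Pe)=[\nabla,P]e$ for $P\in\calD$. Call a good filtration $\Gamma$ of $S$ {\it adapted} if $\nabla\Gamma_j\subset\Gamma_{j+3}$ for all $j$. In this case $\nabla$ induces an operator $\bar\nabla$ of degree $3$ on $\gr S$ with $\bar\nabla(gx)=(\ham g)x+g\bar\nabla x$. The filtration $\Gamma^0_j=\calD_je$ is adapted. So the annihilator of $\gr S$ is stable under $\ham$, and by Lemma~\ref{conelem} the only component of $\Ch(S)$ of dimension $11$ is $V$. Let $n$ be its multiplicity.

We now modify the filtration by a standard saturation procedure. Given an adapted filtration $\Gamma$, let $\cal T$ be the kernel of the map from $\gr S$ to its localization at the prime $(\sigma)$. This is a graded submodule, stable under $\bar\nabla$. Let $\Gamma'_j$ consist of the elements of $\Gamma_{j+1}$ whose class in $\Gamma_{j+1}/\Gamma_j$ lies in $\cal T$. Then $\Gamma_j\subset\Gamma'_j\subset\Gamma_{j+1}$, and $\Gamma'$ is again an adapted good filtration. Starting from $\Gamma^0$, we obtain an increasing sequence of filtrations $\Gamma^0,\Gamma^1,\ldots$.

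We claim that for each $x\neq0$ there is a $c$ such that $x\in\Gamma^k_j$ implies $j\geq-c$, whatever the value of $k$. Choose $c$ with $\Gamma^0_i\cap\calD x\subset\calD_{i+c}x$ for all $i$. If $x\in\Gamma^k_j$, then by induction on $k$ there is a $P\in\calD$, with symbol not divisible by $\sigma$, such that $Px\in\Gamma^0_{j+\ord P}$. If $j<-c$, then $Px=P'x$ with $\ord P'<\ord P$. So the symbol of $P$ vanishes on $\Ch(\calD x)$. This is impossible, since $\calD x$ has dimension $11$ and hence $\Ch(\calD x)\supset V$.

Let $E$ be the $F_0$-span of $e,Be,\ldots,B^ne$. It is stable under $\nabla$, since
\begin{equation}\label{flat}
\nabla(gB^ie)=-(\dd_0g)B^ie\qquad\mbox{for }g\in F_0.
\end{equation}
Because $E$ is finite dimensional, the claim shows that $\Gamma^k$ and $\Gamma^{k+1}$ induce the same filtration on $E$ for some $k$. For the filtration $\Gamma^k$ this means that $\gr E\cap{\cal T}=0$. So $\gr E$ embeds in $(\gr S)_{(\sigma)}$, a module of length $n$. The operator $\bar\nabla$ preserves $\gr E$ and raises degrees, so it is nilpotent there. Filter $(\gr S)_{(\sigma)}$ by the powers of $\sigma$. The quotients are differential modules over $\Phi$ whose dimensions add up to $n$. Corollary~\ref{nilcor} gives $\dim_{F_0}E=\dim_{F_0}\gr E\leq n$.

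Therefore $\varphi(B)e=0$ for some monic $\varphi\in F_0[T]$. If $\varphi$ has least degree, then (\ref{flat}) shows that its coefficients lie in $C$. Finally $\varphi(\dd_0)e=\varphi(B)e=0$.
\end{proof}

\subsection{Subgroups of Differential Type 10}
Let $\calA=\UX[\der_1,\ldots,\der_{10}]$ and let $F$ now denote the field of constants of $\dd_1,\dd_2$. We regard $\calA$ as a $\calD$-module, with $\calA$ acting by left multiplication and $\dd_1,\dd_2$ acting on coefficients. The proof of Proposition~\ref{prop10} depends on three lemmas. The first is proved in the Appendix. In it, $\dd_1$ and $\dd_2$ are extended to the algebraic closure of $\UX(\zeta)$ by $\dd_i\zeta_\alpha=0$.

\begin{lem}\label{formlem}
There is no nonzero pair $\theta=(\theta_1,\theta_2)$ of elements algebraic over $\UX(\zeta)$ such that $\sigma(\theta,\zeta)=0$ and $\dd_1\theta_2=\dd_2\theta_1$.
\end{lem}

\begin{lem}\label{reglem}
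Let $S=\calD e$ be a nonzero module with $Be=\lambda e$, $\lambda\in C$, all of whose nonzero submodules have dimension $10$. Then $S$ embeds as a $\calD$-module in $\calA^n$ for some $n$.
\end{lem}
\begin{proof}
The annihilator of $e$ contains $B-\lambda$ and so is stable under $[B,\cdot]$. Its ideal of symbols therefore contains $\sigma$ and is stable under $\ham$. By the theorem of Kashiwara and Gabber and Lemma~\ref{conelem}, $\Ch(S)=W$. So $\eta_1,\eta_2$ are nilpotent on $\gr S$, and the filtration $\calD_je$ is a good filtration of $S$ as an $\calA$-module. The $\calA$-torsion of $S$ is a $\calD$-submodule of dimension less than $10$, so it is zero.

Let $Q$ be the skew field of fractions of $\calA$. We may identify $Q\otimes_\calA S$ with $Q^n$ in such a way that $S\subset\calA^n$; this identification need not respect $\dd_1,\dd_2$. Let $|x|$ be the largest order of a coordinate of $x\in Q^n$. The derivations $\dd_1,\dd_2$ of $Q$ do not raise order, and $Q\otimes_\calA S$ is a $Q[\dd_1,\dd_2]$-module generated by $e$. For $i=1,2$, let
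\[P_i=\dd_i^{n_i}+\sum_{j\geq1}q_{ij}\dd_i^{n_i-j}\in Q[\dd_i]\]
be the monic operator of least degree that kills $e$. Put $\mu=\max_{i,j}(\ord q_{ij})/j$. We shall show by a Newton polygon argument that $\mu\leq0$.

Assume that $\mu>0$ and fix an $i$ for which the maximum is attained. Filter $Q[\dd_1,\dd_2]$ by giving $q\dd_1^{j_1}\dd_2^{j_2}$ the {\it weight} $\ord q+\mu(j_1+j_2)$. The weights lie in a discrete subgroup of $\QX$, and the graded ring is the commutative ring $(\gr Q)[\eta]\subset\UX(\zeta)[\eta]$. The weighted symbol of $P_i$ is monic in $\eta_i$ and is not a power of $\eta_i$. So the remainder of $\dd_i^N$ modulo $P_i$ has weight exactly $\mu N$. It follows that, for some constant $c$,
\begin{equation}\label{growth}
|\dd_i^Ne|\geq\mu N-c\qquad\mbox{for all }N.
\end{equation}
On the other hand, some $\eta_i^l$ kills $\gr S$. Thus $\dd_i^{kl}e\in\calD_{k(l-1)}e$, and $|\dd_i^{kl}e|-k(l-1)$ is bounded above. Hence $\mu<1$.

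Let $J\subset\UX(\zeta)[\eta]$ be generated by the weighted symbols of the elements of $Q[\dd_1,\dd_2]$ that kill $e$. It contains $\sigma$ and the symbols of $P_1,P_2$, so it has finitely many zeros. Commuting two elements of $Q$ lowers weight by at least $1$, while commuting $\dd_1$ or $\dd_2$ past an element of $Q$ produces a term of weight lower by $\mu<1$. The leading part of a commutator is therefore given by $\{\ ,\ \}_y$, and $J$ is stable under $\{\sigma,\cdot\}_y$.

We claim that $J$ has a zero $\theta\neq0$. If not, some $\eta_i^l$ lies in $J$. Clearing denominators and taking a homogeneous component, we see that $\eta_i^l$ is the weighted symbol of an operator that kills $e$. Then, for some $\epsilon>0$, the operator $\dd_i^l$ raises the quotient filtration of $Q\otimes_\calA S$ by at most $\mu l-\epsilon$. Reduction by $P_1$ and $P_2$ does not raise weight, so an element $x$ of weight at most $w$ in this filtration has $|x|\leq w+c'$, with $c'$ fixed. Hence $|\dd_i^{kl}e|\leq k(\mu l-\epsilon)+c'$, contradicting (\ref{growth}).

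The ideal of $\theta$ is a minimal prime of $J$, so $\{\sigma,\cdot\}_y$ induces a derivation of $\UX(\zeta)(\theta)$. Write $\sigma_j$ for the value of $\der\sigma/\der\eta_j$ at $\theta$. The induced derivation agrees with $\sigma_1\dd_1+\sigma_2\dd_2$ on $\UX(\zeta)$, and hence everywhere. Applying it to $\theta_k$, and also differentiating $\sigma(\theta,\zeta)=0$, we find
\[\sum_j\sigma_j\,\dd_j\theta_k=-(\dd_k\sigma)(\theta,\zeta)=\sum_j\sigma_j\,\dd_k\theta_j\qquad(k=1,2).\]
The cubic form $\sigma$ is irreducible over $\UX(\zeta)$, so it has simple roots and $(\sigma_1,\sigma_2)\neq0$. Therefore $\dd_1\theta_2=\dd_2\theta_1$, which contradicts Lemma~\ref{formlem}.

We have shown that all $q_{ij}$ have order at most $0$. Every derivative of $e$ with respect to $\dd_1,\dd_2$ is then a combination of the $\dd_1^{j_1}\dd_2^{j_2}e$ with $j_1<n_1$ and $j_2<n_2$, with coefficients of order at most $0$. So these derivatives have bounded order in $\calA^n$ and span a finite dimensional $\UX$-space. Since $\UX$ is differentially closed, the corresponding integrable system has a fundamental matrix in $\UX$. That is, this space has a basis killed by $\dd_1$ and $\dd_2$.

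Let $S_F$ be the module over $F[\der_1,\ldots,\der_{10}]$ generated by this basis. Its $\UX$-span is a $\calD$-module containing $e$. Since $\dd_1$ and $\dd_2$ kill $S_F$, elements of $S_F$ that are independent over $F$ are independent over $\UX$. So $S=\UX\otimes_FS_F$. Finally, $S_F$ is finitely generated and torsion-free, so it embeds in a free $F[\der_1,\ldots,\der_{10}]$-module of finite rank. Tensoring with $\UX$ gives the required embedding.
\end{proof}

\begin{lem}\label{polylem}
If $0\neq w\in\calA$ and $Bw=\lambda w$, then $\lambda\in\NX$ and the coefficients of $w$ are polynomials in $F[y_1,y_2]$ of degree at most $\lambda$.
\end{lem}
\begin{proof}
The ring $\Pi=F[y_1,y_2]$ consists of the elements of $\UX$ killed by a power of $\dd_1$ and by a power of $\dd_2$. Hence no nonzero element of $\UX/\Pi$ is killed by powers of both. Suppose that some coefficient of $w$ is not in $\Pi$. Let $\bar w\in(\UX/\Pi)[\zeta]$ be the leading form of $w$ modulo $\Pi$. Then $\sum a_\alpha\zeta_\alpha R_\alpha\bar w=0$.

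Choose a monomial in $\zeta_3,\ldots,\zeta_{10}$ of least degree among those that occur in $\bar w$. Its coefficient is a nonzero form $\sum_{j=0}^dw_j\zeta_1^j\zeta_2^{d-j}$ killed by $a_1\zeta_1\dd_1^3+a_2\zeta_2\dd_2^3$. This means that
\[\dd_2^3w_0=0,\qquad a_1\dd_1^3w_{j-1}+a_2\dd_2^3w_j=0\quad(1\leq j\leq d),\qquad\dd_1^3w_d=0.\]
Working from either end, we see that each $w_j$ is killed by a power of $\dd_2$ and by a power of $\dd_1$. So all $w_j$ are zero, a contradiction.

Thus $w$ is a polynomial in $y$, say of degree $n$. Comparing the terms of degree $n$ in $Bw=\lambda w$ gives $\lambda=n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop10}]
Let $G'$ be a proper subgroup of $G_\lambda$. Then $M_{G'}$ is a proper quotient of $\calD/\calD(B-\lambda)$. Since $\sigma$ is irreducible, it has dimension at most $10$. Assume that the dimension is $10$, and let $S$ be the quotient of $M_{G'}$ by its largest $\calD$-submodule of smaller dimension. The Hilbert polynomials of $S$ and $M_{G'}$ have the same leading term. By Lemmas~\ref{reglem} and~\ref{polylem}, we have $\lambda\in\NX$ and $\dd_1^{j_1}\dd_2^{j_2}e=0$ in $S$ whenever $j_1+j_2>\lambda$. The typical differential dimension of $G'$ is therefore at most $\binom{\lambda+2}{2}$. We take this number as $c_\lambda$ if $\lambda\in\NX$, and $c_\lambda=0$ otherwise.
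\end{proof}

\section*{Appendix: A Vector Field with No Integrating Factor}
In this appendix we prove Lemma~\ref{formlem}. The idea is to specialize $\zeta$ so that a translate of $X$ becomes a factor of $\sigma$, and then to expand at the singular point of the vector field
\[\mathsf X=(x_2+x_1^2+x_1x_2)\frac{\der}{\der x_1}+2x_1x_2\frac{\der}{\der x_2}.\]
For a field $E$ of characteristic zero, the substitution $x_1=t$, $x_2=t^2/s$ embeds $E[[x_1,x_2]]$ in the algebraically closed field ${\cal P}_E$ of Puiseux series in $t$ over $\overline{E(s)}$. The $E$-linear derivations $\der/\der x_i$ extend to ${\cal P}_E$ by the chain rule.

\begin{lem}\label{applem}
No nonzero closed $1$-form with coefficients in ${\cal P}_E$ vanishes on $\mathsf X$.
\end{lem}
\begin{proof}
We may assume that $E$ is algebraically closed. We have $\mathsf Xt=t^2(1+s+t)/s$ and $\mathsf Xs=2t(1+t)$. So a form vanishing on $\mathsf X$ can be written $g\,(dt-\Psi\,ds)$, where
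\[\Psi=\frac t{2s}+\frac t{2(1+t)}=At-\frac{t^2}2+\cdots,\qquad A=\frac12+\frac1{2s}.\]
It is closed if and only if $\der g/\der s+\der(\Psi g)/\der t=0$. Write $g=\sum g_jt^j$, suppose that $g\neq0$, and let $\nu$ be its lowest exponent. Then $g_\nu'+(\nu+1)Ag_\nu=0$, where the prime denotes $\der/\der s$. The norm of $g_\nu$ to $E(s)$ has a logarithmic derivative that vanishes at $s=\infty$, whereas $A$ does not vanish there. Hence $\nu=-1$ and $g_{-1}$ is a constant, which we may take to be $1$.

The coefficient of $t^0$ now gives $g_0'+Ag_0=\frac12$. Averaging over conjugates, we get a solution $h\in E(s)$ of this equation. It has no finite pole away from $s=0$. It has no pole at $s=0$, because the residue of $A$ is not an integer. So $h$ is a polynomial, and its behavior at infinity forces $h=1$. But $1$ is not a solution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{formlem}]
Suppose that $\theta$ exists. Let $b_1,b_2,\epsilon$ and $\zeta^*_1,\ldots,\zeta^*_{10}$ be new indeterminates killed by $\dd_1,\dd_2$, and let $E=\UX(\zeta^*)$. The difference $X(y-b,\eta)-X(y,\eta)$ has degree at most one in $y$. Therefore
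\[X(y-b,\eta)\,\eta_2^2=\sum_\alpha c_\alpha(b)\,r_\alpha\qquad\mbox{with }c_\alpha\in\QX[b].\]
The substitution $\zeta_\alpha\mapsto(c_\alpha(b)+\epsilon\zeta^*_\alpha)/a_\alpha$ extends to an embedding of $\overline{\UX(\zeta)}$ in the field of Puiseux series in $\epsilon$ over $\overline{E(b)}$. This embedding commutes with $\dd_1,\dd_2$.

The image of $\sigma$ reduces to $X(y-b,\eta)\eta_2^2$ at $\epsilon=0$. So one of its three roots in the projective line reduces to the root of $X(y-b,\eta)$. Since $\sigma$ is irreducible over $\UX(\zeta)$, we may replace $\theta$ by a conjugate and assume that it represents this root. The coefficient of the lowest power of $\epsilon$ in $\theta$ is then a nonzero pair $\vartheta$ in $\overline{E(b)}$ with
\[X(y-b,\vartheta)=0,\qquad\dd_1\vartheta_2=\dd_2\vartheta_1.\]

Put $x=y-b$, so that $E(b)=E(x)$. Define a ring homomorphism $E[x]\rightarrow E[[x]]$ by sending each $x_i$ to itself and each $h\in E$ to its Taylor series
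\[\sum_{i,j}\frac{\dd_1^i\dd_2^jh}{i!\,j!}\,x_1^ix_2^j.\]
It is injective, since it preserves the terms of lowest degree, and it carries $\dd_i$ to $\der/\der x_i$. Extend it to an embedding of $\overline{E(x)}$ in ${\cal P}_E$. The image of $\vartheta_1dx_1+\vartheta_2dx_2$ is a nonzero closed form that vanishes on $\mathsf X$. This contradicts Lemma~\ref{applem}.
\end{proof}

\end{document}
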